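\documentclass[10pt]{amsart}
\usepackage{amssymb}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}[proposition]{Lemma}
\newtheorem{cor}[proposition]{Corollary}
\theoremstyle{definition}
\newtheorem*{remark}{Remark}
\newcommand{\Q}{{\mathbb Q}}
\newcommand{\Z}{{\mathbb Z}}
\newcommand{\F}{{\mathbb F}}
\newcommand{\ET}{{\mathbb{ET}}}
\newcommand{\sA}{{\mathcal A}}
\newcommand{\sB}{{\mathcal B}}
\newcommand{\sC}{{\mathcal C}}
\newcommand{\sE}{{\mathcal E}}
\newcommand{\sG}{{\mathcal G}}
\newcommand{\sH}{{\mathcal H}}
\newcommand{\sS}{{\mathcal S}}
\newcommand{\sV}{{\mathcal V}}
\newcommand{\sW}{{\mathcal W}}
\newcommand{\Aut}{\mathrm{Aut}}

\begin{document}
\title{K-theory from enriched Tits buildings of finite rank}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Nori and Srinivas placed the symbol map of a ring $A$ in a long exact sequence whose third term comes from the enriched Tits building $\ET(A^\infty)$. For a commutative ring with many units, we show that the $m$-th homology of this space is obtained, by taking coinvariants, from $\ET(A^{m+1})$ once $2$ is inverted, and from $\ET(A^{2m})$ integrally. Both ranks are best possible. We also answer their Compatible Homotopy Question for every ring, and determine how their double complex is related to the exact sequence.
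\end{abstract}
\maketitle

Suslin's theorem on the Bloch group describes the indecomposable $K_3$ of a field by points of the projective line. Nori and Srinivas \cite{NS} proposed a setting for such descriptions in every degree. This paper settles three questions that they left open. We recall their space, then what was known of its homology, and then its link with K-theory.

A \emph{splitting} of a free $A$-module $V$ is an unordered decomposition into lines, that is, free summands of rank one. An element of the poset $\sE(V)$ is a partial flag with free graded pieces, together with a splitting of each piece. One moves down in $\sE(V)$ by refining the flag along the given lines. The classifying space of this poset is the \emph{enriched Tits building} $\ET(V)$.

The first rank in which $\ET(A^n)$ has cells of dimension $m$ is $n=m+1$. For a commutative ring with many units, Nori and Srinivas ask whether
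\begin{equation}\label{stab}
H_0(GL_n(A),H_m(\ET(A^n);M))\longrightarrow H_m(\ET(A^d);M),\qquad d>n,
\end{equation}
is already an isomorphism for $n=m+1$ and $M=\Q$. Their Theorem 3 proves this for $m\leq 3$, with coefficients in any $\Z[1/6]$-module. For larger $m$ it requires $n=2m-2$, a range which they remark is also valid over $\Z[1/2]$. They show that a positive answer to their Compatible Homotopy Question would give $n=m+1$ for $\Z[1/m!]$-modules.

Now let $N(A)\subset GL(A)$ be the group of monomial matrices, and put $\sH_m(A^\times)=\pi_m(BN(A)^+)$. Let $Y(A)$ be the plus construction on the Borel construction $\ET(A^\infty)//GL(A)$. Both plus constructions kill the normal closure of the infinite alternating group. The homotopy groups of the fibre of $Y(A)\to BGL(A)^+$ are denoted by $L_m(A)$. This fibre is an H-space with the homology of $\ET(A^\infty)$, so $L_m(A)\otimes\Q$ is primitive homology of $\ET(A^\infty)$; see \cite[\S\S4,5]{NS}. The main theorem of \cite{NS} is part (a) below for Nesterenko--Suslin rings. We bring it down to finite rank.

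\begin{theorem}\label{main}
Let $A$ be a ring, $M$ an Abelian group and $m\geq 1$.
\begin{enumerate}
\item[(a)] There is a natural long exact sequence
\[\cdots\to L_m(A)\to\sH_m(A^\times)\to K_m(A)\to L_{m-1}(A)\to\cdots\to L_0(A)\to 0.\]
\item[(b)] If $A$ has stable rank $s<\infty$, then $H_m(\ET(A^n);M)\to H_m(\ET(A^\infty);M)$ is onto for $n\geq\max(m+s,2m)$ and bijective for $n\geq \max(m+s+1,2m+2)$. For a $\Z[1/2]$-module $M$, the bounds are $m+s$ and $m+s+1$.
\item[(c)] Let $A$ be commutative with many units. Put $n=m+1$ if $M$ is a $\Z[1/2]$-module, and $n=2m$ otherwise. Then \eqref{stab} is an isomorphism for all $n<d\leq\infty$. In particular, the term $L_m(A)\otimes\Q$ is the primitive part of
\[H_0(GL_{m+1}(A),H_m(\ET(A^{m+1});\Q)).\]
\end{enumerate}
\end{theorem}

Part (c) is the main point, and it is optimal. The rank $m+1$ cannot be lowered, nor can the coinvariants be omitted there. With integer coefficients, surjectivity fails below rank $2m$ for \emph{every} ring. Thus $2$ has to be inverted in rank $m+1$ whenever $m\geq2$ (Proposition~\ref{sharp}). We do not know whether (c) extends to all commutative rings of stable rank one.

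Part (a) was announced, without details, in the introduction of \cite{NS}. The idea of comparing with Volodin's space comes from there, following a suggestion of Beilinson. We include the short proof. Part (b) combines this comparison with Suslin's stability theorem for Volodin's space \cite{S2} and Nakaoka's computation for symmetric groups \cite{Na}. For (c) we study the first homology group that these results leave uncontrolled. The theorem of Nesterenko--Suslin and Guin \cite{NeS,Gu} embeds its coinvariants in a relative homology group of monomial groups, where they can be computed.

Nori and Srinivas answer the Compatible Homotopy Question for at most three lines. Theorem~\ref{homotopy} answers it affirmatively for any number of lines and any ring. The Heisenberg group in their proof is replaced by the full unitriangular group, and the key fact is the high connectivity of a coset complex in the sense of \cite{AH}. In degrees zero and one this is akin to Voronetsky's elimination of a root from the Steinberg presentation \cite{Vo}.

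Finally, \cite{NS} introduces a complex $F_\bullet(A)$ of points in general position in projective spaces, proves that $H_3(F_\bullet(A))\otimes\Q\cong L_2(A)\otimes\Q$, and leaves the relation in higher degrees open. Theorem~\ref{double} supplies it. For vectors in place of points, the corresponding complex was related to the homology of $GL$ by Yagunov \cite{Y}. Another approach to symbolic descriptions of K-groups, by $E_\infty$-homology, is developed in \cite{GKRW,KRS}.

Section 0 lists the results we quote. Sections 1--3 prove Theorem~\ref{main}. Sections 4 and 5 treat compatible homotopies, and section 6 treats the double complex.

\setcounter{section}{-1}
\section{Assumptions and notation}

As in \cite{NS}, rings have invariant basis number. We use right modules, so that matrices act on columns; the opposite ring gives the convention of \cite{NS}. For $n\leq\infty$ we write $\ET_n=\ET(A^n)$, $G_n=GL_n(A)$, $N_n$ for its monomial subgroup, and $\Sigma_n$ for the symmetric group. We put $T=A^\times$ and $[n]=\{1,\dots,n\}$. The inclusion $\ET_n\subset\ET_{n+1}$ appends the graded piece $A^{n+1}/A^n$. Borel constructions are written $X//G$, and coinvariants $P_G$.

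A commutative ring has \emph{many units} if, for any finitely many surjective linear forms on $A^n$, there is a vector on which all of them take unit values. Semilocal rings with infinite residue fields are examples. Such rings have stable rank one, satisfy $SL_n(A)=E_n(A)$, and are Nesterenko--Suslin rings.

We use the following results. Two theorems of Suslin are recalled in section 1.

\smallskip\noindent\textbf{I} (\cite[Proposition 11, Lemma 21]{NS}). The sets $e(p)=B\{p':p'\leq p\}$, for $p\in\sE(A^n)$, are the closed cells of a regular CW structure of dimension $n-1$ on $\ET_n$. The top cells are indexed by splittings. Any nonempty intersection of top cells is contractible.

\smallskip\noindent\textbf{II} (\cite[1.10, 1.13]{NeS}, \cite[Proposition 12]{NS}). If $A$ has many units, then $BT\to B(T\ltimes A^k)$ and the map $BN_n\to\ET_n//G_n$ given by the standard splitting are integral homology isomorphisms.

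\smallskip\noindent\textbf{III} (\cite{NeS,Gu}; see also \cite{MM}). If $A$ has many units, then $H_i(G_n)\to H_i(G_\infty)$ is an isomorphism for $i\leq n$. In degree $n+1$ its cokernel is $K^M_{n+1}(A)$, and is generated by classes from the diagonal subgroup $T^{n+1}$.

\smallskip\noindent\textbf{IV} (\cite{Na}, \cite[I.4]{CLM}). For a prime $\ell$, the algebra $H_*(\Sigma_\infty;\F_\ell)$ is free graded-commutative (polynomial if $\ell=2$). Each generator has a \emph{weight}, a positive power of $\ell$, and $H_*(\Sigma_r;\F_\ell)$ maps isomorphically onto the span of the monomials of total weight at most $r$. For odd $\ell$, the degree of a generator is at least its weight. For $\ell=2$ it is at least half its weight, with equality only for the class $\xi\in H_1(\Sigma_2)$ of a transposition.

\section{Volodin's space and the exact sequence}

For an ordered partition $\pi$ of $[n]$, let $U_\pi\subset G_n$ consist of the matrices with diagonal entries $1$ whose other entries $u_{ij}$ vanish unless the block of $i$ strictly precedes that of $j$. \emph{Volodin's space} $\sV_n$ is the simplicial set of tuples $(h_0,\dots,h_k)$ lying in a common coset $hU_\pi$. The group $G_n$ acts freely on the left, and $N_n$ acts freely on the right. Put $X_n=G_n\backslash\sV_n=\bigcup_\pi BU_\pi$.

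\smallskip\noindent\textbf{V} (\cite{S1}). The space $X_\infty$ is acyclic, and its fundamental group is the Steinberg group $St(A)$.

\smallskip\noindent\textbf{VI} (\cite{S2}). If $A$ has stable rank $s$, then $\pi_{i-1}\sV_n\to\pi_{i-1}\sV_{n+1}$ is onto for $n\geq s+i-1$ and bijective for $n\geq s+i$. Thus $\sV_n\to\sV_\infty$ is $(n-s)$-connected.

\begin{lemma}\label{volodin}
There is a chain of $G_n$-equivariant weak equivalences between $\ET_n$ and $\sV_n/N_n$, compatible with increasing $n$.
\end{lemma}
\begin{proof}
Let $\widetilde\sE$ be the set of cosets $hU_\pi$, ordered by reverse inclusion. The columns of $h$, grouped according to $\pi$, give a flag with split graded pieces. This makes $B\widetilde\sE\to\ET_n$ a $G_n$-equivariant principal $N_n$-bundle.

For a coset $c$, let $Ec$ be the contractible simplicial set of all tuples in $c$. The homotopy colimit of the $Ec$ maps to $B\widetilde\sE$ by a weak equivalence. It also maps to $\sV_n$. The fibre over $(h_0,\dots,h_k)$ is the nerve of the poset of those $\pi$ for which $U_\pi$ contains all $h_0^{-1}h_l$. These $\pi$ index the faces of the braid arrangement lying in the nonempty open convex cone
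\[\{x\in\mathbb R^n: x_i<x_j\text{ whenever $i\neq j$ and some }(h_0^{-1}h_l)_{ij}\neq0\}.\]
So the fibres are contractible, and the second map is a weak equivalence too. Both maps respect the two actions and stabilisation. Now divide by the free action of $N_n$.
\end{proof}

Until the end of section 3 we use $\sV_n/N_n$ as a model for $\ET_n$. We obtain
\[\rho:\ET_n//G_n\simeq X_n//N_n\longrightarrow BN_n,\]
whose restriction to $\ET_n$ classifies the covering $\sV_n$. The vertex of $X_n$ gives a section of $\rho$, which is the map in II.

\begin{proof}[Proof of Theorem~\ref{main}(a)]
Take $n=\infty$. By V, the map $\rho$ is acyclic and its source has fundamental group $St(A)\rtimes N_\infty$. Modulo the normal closure $H$ of the alternating group, the generator $x_{ij}(a)$ is independent of $(i,j)$. Hence
\[x_{13}(a)=[x_{12}(a),x_{23}(1)]\equiv[x_{12}(a),x_{34}(1)]=1,\]
and $H\supset St(A)$. The composite $\ET_\infty//G_\infty\to BN_\infty\to BN_\infty^+$ is therefore an acyclic map killing exactly $H$. By uniqueness of the plus construction, the section of $\rho$ induces an equivalence $BN_\infty^+\to Y(A)$ over $BG_\infty^+$. The homotopy sequence of $Y(A)\to BG_\infty^+$ is the required sequence.
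\end{proof}

\begin{lemma}\label{actions}
{\rm(i)} For $g\in E_{n+1}(A)$, the inclusion $i:\sV_n\to\sV_{n+1}$ is $N_n$-equivariantly homotopic to $g\circ i$.

{\rm(ii)} The right action of $N_\infty$ on $H_*(\sV_\infty;M)$ factors through an action of $K_1(A)$.
\end{lemma}
\begin{proof}
Two maps $f,f'$ of Volodin spaces, given on vertices, are canonically homotopic if $f(c)\cup f'(c)$ lies in a coset for each coset $c$. This applies to $i$ and $g\circ i$ when $g=e_{j,n+1}(a)$ or $e_{n+1,j}(a)$: put the block $\{n+1\}$ last or first. These matrices generate $E_{n+1}(A)$, which proves (i). In particular, the left action on $H_*(\sV_\infty;M)$ factors through $K_1(A)$.

Let $w\in N_n$, with nonzero entries $w_{j,\sigma(j)}$. Divide $[2n]$ into the pairs $\{j,n+\sigma(j)\}$, and let $\Gamma\cong E_2(A)^n$ be generated by the elementary matrices within these pairs. A total order $\pi$ on $[n]$ gives an ordering $\bar\pi$ of the pairs, and $\Gamma$ normalises $U_{\bar\pi}\supset U_\pi\oplus1$. So each $\gamma\in\Gamma$ defines a map $\sV_n\to\sV_{2n}$, $h\mapsto(h\oplus1)\gamma$. A generator $e$ of $\Gamma$ lies in $U_{\pi'}$ for some refinement $\pi'$ of $\bar\pi$, so the maps defined by $\gamma$ and $\gamma e$ are homotopic.

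It follows that a homology class $z$ coming from $\sV_n$ is fixed on the right by $\omega_w=\left(\begin{smallmatrix}0&w\\-w^{-1}&0\end{smallmatrix}\right)\in\Gamma$. This holds for every $w$, so $z$ is fixed by $\omega_w\omega_1^{-1}=w\oplus w^{-1}$. Therefore $z(w\oplus1)=z(1\oplus w)=(1\oplus w)z$, which proves (ii).
\end{proof}

If $A$ has many units, then $G_{n+1}$ is generated by $E_{n+1}(A)$ and $1_n\oplus T$, and the latter group fixes $\ET_n$ pointwise. So $G_{n+1}$ acts trivially on the image of $H_*(\ET_n;M)$ in $H_*(\ET_{n+1};M)$. This defines the map \eqref{stab}, and shows that $G_\infty$ acts trivially on $H_*(\ET_\infty;M)$.

\section{Homology of the monomial groups}

Filter $BN_d=(BT)^d//\Sigma_d$ by the number of coordinates different from the base point. For $1\leq n<d\leq\infty$, the $k$-th graded piece of the pair $(BN_d,BN_n)$ has the homology, with any local coefficients, of
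\begin{equation}\label{piece}
(Z_k,\partial Z_k)\times(B\Sigma_{d-k},B\Sigma_{n-k}).
\end{equation}
Here $Z_k=(BT)^k//\Sigma_k$, the subspace $\partial Z_k$ is where some coordinate is the base point, and $B\Sigma_{n-k}$ is empty if $k>n$. All relative cells of $(Z_k,\partial Z_k)$ have dimension at least $k$.

\begin{lemma}\label{monomial}
Let $P$ be a $K_1(A)$-module. Then $H_i(N_d,N_n;P)=0$ for $i\leq n/2$. If $2$ is invertible on $P$, the same holds for $i\leq n$.
\end{lemma}
\begin{proof}
We first claim that $H_i(\Sigma_{r'},\Sigma_r;P')=0$, for $0\leq r<r'\leq\infty$, in two cases:
\begin{enumerate}
\item[($\alpha$)] $i\leq r$, and $P'$ is a $\Z[1/2]$-module with trivial action;
\item[($\beta$)] $i\leq r/2$, and $P'$ is a $\Z_{(2)}$-module on which even permutations act trivially.
\end{enumerate}
We may take $r'$ finite. For $\Z[1/2]$, and for $\Z_{(2)}$ with the trivial or the sign action, the homology is finitely generated over the coefficient ring, so the claim follows from IV. Universal coefficients then give ($\alpha$). They also give ($\beta$), because the action on the quotient of $P'$ by its invariants is by the sign.

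A transposition acts on $P$ as the class of $-1$ in $K_1(A)$. If $2$ is invertible, split $P$ into the eigenspaces $P^\pm$ of this involution. By ($\alpha$), each piece \eqref{piece} has no homology with coefficients in $P^+$ in degrees at most $n$. For $1\leq r\leq\infty$, the central element $(-1,1,1,\dots)$ of $T^r$ acts on $P^-$ by $-1$. Hence $H_*(T^r;P^-)=0$, and so $H_*(N_r;P^-)=0$. This proves the second assertion.

For the first assertion we may now localise at $2$. By ($\beta$), the piece \eqref{piece} then has no homology in degrees at most $k+(n-k)/2$ if $k\leq n$. If $k>n$ it has none in degrees at most $n$.
\end{proof}

Block sum makes $H_*(N_\infty;\Z)$ a graded-commutative ring. Write $[a]\in H_1(N_1)$ for the class of $a\in T$, and $\omega\in H_1(N_2)$ for the class of $\left(\begin{smallmatrix}0&1\\-1&0\end{smallmatrix}\right)$.

\begin{lemma}\label{generators}
For $m\geq1$, the group $H_{m+1}(N_\infty,N_{2m};\Z)$ is generated by $\omega^{m+1}$ and the classes $\omega^m[a]$, $a\in T$.
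\end{lemma}
\begin{proof}
By ($\alpha$) and ($\beta$), the pieces \eqref{piece} with $k\geq2$ contribute nothing in degree $m+1$. The pieces $k=0$ and $k=1$ contribute
\[H_{m+1}(\Sigma_\infty,\Sigma_{2m})\quad\text{and}\quad H_1(T)\otimes H_m(\Sigma_\infty,\Sigma_{2m-1}).\]
The two relative groups are finitely generated, and by ($\alpha$) they are $2$-groups. By IV, their reductions modulo $2$ are spanned by $\xi^{m+1}$ and $\xi^m$. So $\xi^{m+1}$ and the $\xi^m[a]$ generate the group in question.

Now $\omega=\xi+[-1]$. Modulo classes from $N_{2m}$, we therefore have $\omega^m[a]=\xi^m[a]$, while $\omega^{m+1}-\xi^{m+1}$ is a multiple of $\xi^m[-1]$.
\end{proof}

\section{Stabilisation of homology in all degrees}

The next proposition contains Theorem~\ref{main}(b).

\begin{proposition}\label{vanish}
Let $A$ have stable rank $s$, let $1\leq n<d\leq\infty$ and $j\leq n-s$. If $j\leq n/2$, or if $M$ is a $\Z[1/2]$-module, then $H_j(\ET_d,\ET_n;M)=0$.
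\end{proposition}
\begin{proof}
By VI, the map $\ET_n\to\sV_\infty/N_n$ is $(n-s)$-connected, and $\ET_d\to\sV_\infty/N_d$ is $(n-s+1)$-connected. So it suffices to prove the vanishing for the map $\sV_\infty/N_n\to\sV_\infty/N_d$. Its relative homology is the abutment of a spectral sequence with terms $H_i(N_d,N_n;H_k(\sV_\infty;M))$. Apply Lemmas~\ref{actions}(ii) and \ref{monomial}.
\end{proof}

We need some explicit classes. The matrix $\left(\begin{smallmatrix}0&1\\-1&0\end{smallmatrix}\right)$ lies in $E_2(A)$, so it is joined to $1$ by a path in $\sV_2$. This gives $\theta\in H_1(\ET_2;\Z)$ with $\rho_*\theta=\omega$. Block sum gives $\theta^m\in H_m(\ET_{2m};\Z)$ with $\rho_*\theta^m=\omega^m$.

\begin{lemma}\label{classes}
Let $n=2m$, $a\in T$ and $\delta=\mathrm{diag}(a^{-1},1,\dots,1)\in G_n$. There is a class $z_a\in H_{m+1}(\ET_{n+1},\ET_n;\Z)$ with
\[\partial z_a=\delta\theta^m-\theta^m,\qquad\rho_*z_a=\pm\,\omega^m[a].\]
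\end{lemma}
\begin{proof}
The matrix $\delta\oplus a$ lies in $E_{n+1}(A)$. Lemma~\ref{actions}(i) gives an $N_n$-equivariant homotopy from $h\mapsto h\oplus1$ to $h\mapsto(\delta h\oplus1)(1\oplus a)$. It descends to a homotopy $\ET_n\times I\to\ET_{n+1}$ from the inclusion $i$ to $i\circ\delta$. Let $z_a$ be the track of $\theta^m$.

The pullback of $\sV_{n+1}$ to $\ET_n\times I$ is induced from the $N_n$-bundle $\sV_n\times I$. At the initial end, its given reduction to $N_n$ is this bundle. At the final end it is the translate by $1\oplus a^{-1}$. As a map of pairs into $(BN_{n+1},BN_n)$, the classifying map is therefore the block sum of $\rho:\ET_n\to BN_n$ with the loop $a^{\pm1}$ in $BN_1$.
\end{proof}

Suppose now that $A$ is commutative with many units. Let $(\Lambda,n)$ be either $(\Z[1/2],m+1)$ or $(\Z,2m)$. In both cases $n\geq m+1$, and $H_j(\ET_\infty,\ET_n;\Lambda)=0$ for $j\leq m$ by Proposition~\ref{vanish}. Put
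\[R=H_{m+1}(\ET_\infty,\ET_n;\Lambda).\]

\begin{lemma}\label{inject}
The map $\rho_*:R_{G_n}\to H_{m+1}(N_\infty,N_n;\Lambda)$ is injective.
\end{lemma}
\begin{proof}
All coefficients are in $\Lambda$. Consider the triple
\[Y_0=\ET_n//G_n\ \subset\ Y_1=\ET_\infty//G_n\ \subset\ Y_2=\ET_\infty//G_\infty.\]
The vanishing just noted gives $H_{m+1}(Y_1,Y_0)=R_{G_n}$. By II, $\rho$ identifies $H_*(Y_2,Y_0)$ with $H_*(N_\infty,N_n)$.

The space $\ET_\infty$ is connected, and $G_\infty$ acts trivially on its homology. By III, $H_i(G_\infty,G_n;H_k(\ET_\infty))=0$ for $i\leq n$. As $m+2\leq n+1$, the Serre spectral sequence gives $H_{m+2}(Y_2,Y_1)=H_{m+2}(G_\infty,G_n)$. The exact sequence of the triple now reads
\[H_{m+2}(N_\infty,N_n)\to H_{m+2}(G_\infty,G_n)\to R_{G_n}\xrightarrow{\rho_*}H_{m+1}(N_\infty,N_n),\]
where the first arrow is induced by inclusion. This arrow is onto by III: its target is zero if $m+2\leq n$, and is generated by diagonal classes if $m+2=n+1$.
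\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}(c)]
We claim that the boundary map $R_{G_n}\to H_m(\ET_n;\Lambda)_{G_n}$ is zero. If $\Lambda=\Z[1/2]$, then $R_{G_n}=0$ by Lemmas~\ref{inject} and \ref{monomial}. If $\Lambda=\Z$, then Lemmas~\ref{generators}, \ref{classes} and \ref{inject} show that $R_{G_n}$ is generated by $\theta^{m+1}$ and the $z_a$. Their boundaries are $0$ and $\delta\theta^m-\theta^m$, which proves the claim.

Let $M$ be a $\Lambda$-module. By universal coefficients, $H_{m+1}(\ET_\infty,\ET_n;M)=R\otimes M$. So we have an exact sequence
\[R\otimes M\to H_m(\ET_n;M)\to H_m(\ET_\infty;M)\to0.\]
On taking coinvariants, the first arrow becomes zero and the last term is unchanged. This proves (c) for $d=\infty$. The isomorphism so obtained factors as
\[H_m(\ET_n;M)_{G_n}\to H_m(\ET_d;M)\to H_m(\ET_\infty;M).\]
The first arrow is therefore injective, and it is onto by Proposition~\ref{vanish}.
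\end{proof}

\begin{proposition}\label{sharp}
{\rm(i)} For every ring and every $n<2m$, the map $H_m(\ET_n;\Z)\to H_m(\ET_\infty;\Z)$ is not onto.

{\rm(ii)} Let $A=\Q$ and $m\geq2$. Then $H_m(\ET_n;\Q)\to H_m(\ET_\infty;\Q)$ is not onto for $n\leq m$, and is not injective for $n=m+1$.
\end{proposition}
\begin{proof}
The class $\theta^m$ maps to $\xi^m\in H_m(\Sigma_\infty;\F_2)$, which has weight $2m$. By IV it does not come from $\Sigma_n$. This proves (i).

For (ii), $\sH_m(\Q^\times)\otimes\Q=\wedge^m(\Q^\times\otimes\Q)$ has infinite dimension, while $K_m(\Q)\otimes\Q$ has finite dimension \cite{Bo}. So $L_m(\Q)\otimes\Q\neq0$, and hence $H_m(\ET_\infty;\Q)\neq0$. But $H_m(\ET_n;\Q)=0$ for $n\leq m$, by dimension. The group $H_m(\ET_{m+1};\Q)$ is nonzero by (c), and consists of finite sums of oriented splittings. Since $G_{m+1}$ permutes the infinitely many splittings transitively, it acts nontrivially on this group. It acts trivially on the target.
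\end{proof}

\section{A poset of submodules}

In this section and the next, $A$ is arbitrary. Let $V_j$ be the free module on $e_0,\dots,e_j$. For a free module $Q$ of finite rank, let $P_r(Q)$ be the poset of submodules $W\subset V_r\oplus Q$ such that
\begin{enumerate}
\item $W\to Q$ is onto and $W\cap V_0=0$;
\item for $1\leq j\leq r$, the map $W\cap V_j\to V_j/V_{j-1}$ is zero or onto.
\end{enumerate}
We call $j$ a \emph{pivot} of $W$ if this map is onto. The base point of $P_r(Q)$ is $Q$. A linear map $f:Q'\to Q$ gives a pointed map $f^*:P_r(Q)\to P_r(Q')$ by inverse image. The poset $P_r(0)$ has a least element, so it is contractible.

\begin{lemma}\label{poset}
$BP_r(Q)$ is $(r-1)$-connected.
\end{lemma}
\begin{proof}
We use induction on $r$, for all $Q$ at once. For $r=0$ the poset is nonempty. Let $r\geq1$. The $W$ having $r$ as a pivot form the poset $P'=P_{r-1}(A\oplus Q)$. For any other $W$, its image in $e_rA\oplus Q$ is the graph of a linear form $\lambda:Q\to A$. Those with a given $\lambda$ form a copy $P_\lambda$ of $P_{r-1}(Q)$. Members of distinct $P_\lambda$ are incomparable. So $BP_r(Q)$ is the union of the spaces $B(P'\cup P_\lambda)$, any two of which meet in $BP'$.

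Put $s_\lambda=(\lambda,1):Q\to A\oplus Q$. Intersection with $V_{r-1}\oplus s_\lambda Q$ is a deformation retraction of $P'\cup P_\lambda$ onto $P_\lambda$. Its restriction to $P'$ is $s_\lambda^*$.

All these spaces are $(r-2)$-connected, and hence so is their union. Put $\Pi(Q)=\pi_{r-1}BP_{r-1}(Q)$. Then $\pi_{r-1}BP_r(Q)$ is the colimit of the diagram formed by the maps $s_\lambda^*:\Pi(A\oplus Q)\to\Pi(Q)$, with one copy of the target for each $\lambda$. This is a colimit of pointed sets if $r=1$, of groups if $r=2$ (van Kampen), and of Abelian groups if $r\geq3$ (Mayer--Vietoris and Hurewicz).

Let $j_\lambda$ be the map from the $\lambda$-th copy to the colimit, so that $j_\lambda s_\lambda^*=j_0s_0^*$. Given $v\in Q$ and $\phi\in\mathrm{End}(Q)$, precompose this equation with $f^*$, where $f(a,x)=va+\phi(x)$. We get
\[j_\lambda\circ(\phi+v\lambda)^*=j_0\circ\phi^*.\]
The case $v=0$, $\phi=1$ shows that $j_\lambda=j_0$. The general case then shows that $j_0\circ\phi^*$ is unchanged when $v\lambda$ is added to $\phi$. The identity of $Q$ is a sum of maps $v\lambda$, so $j_0=j_0\circ0^*$. This factors through $\Pi(0)$, which is trivial. Hence the colimit is trivial.
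\end{proof}

Take $Q=e_{r+1}A$, and let $\Gamma$ be the upper unitriangular group of the basis $e_0,\dots,e_{r+1}$. For $J\subset[r]$, let $W_J$ be spanned by $e_{r+1}$ and the $e_j$ with $j\in J$. Let $\Gamma^J\subset\Gamma$ be its stabiliser.

\begin{cor}\label{coset}
The simplicial complex whose simplices are the finite nonempty subsets of the cosets $h\Gamma^J$, for $h\in\Gamma$ and $J\subset[r]$, is $(r-1)$-connected.
\end{cor}
\begin{proof}
Let $\sA\subset P_r(Q)$ be the set of the $W_J$. We claim that the $B(h\sA)$, $h\in\Gamma$, cover $BP_r(Q)$. Given a chain of submodules, choose $h_j\in e_j+V_{j-1}$, for $1\leq j\leq r+1$, in the smallest member of the chain that meets $e_j+V_{j-1}$. If there is no such member, take $h_j=e_j$. By elimination, each member is spanned by $h_{r+1}$ and the $h_j$ indexed by its pivots. So the chain lies in $h\sA$, where $h$ has columns $e_0,h_1,\dots,h_{r+1}$.

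A nonempty intersection of posets $h\sA$ is finite and closed under intersection of submodules. It therefore has a least element. Since the pivots of $hW_J$ are exactly $J$, the nerve of this covering is the complex in the statement. Apply the nerve theorem and Lemma~\ref{poset}.
\end{proof}

\section{Compatible homotopies}

Let $V$ be free of finite rank, and let $q$ be a nonempty subset of a splitting of $V$. For $t\subset q$, let $W(t)$ be the sum of the lines in $t$. Following \cite[\S8]{NS}, put
\[U(q)=\bigcup_{\emptyset\neq t\subset q}e(t)\times\ET(V/W(t))\ \subset\ \ET(V).\]
For $p\in\sE(V)$, let $t(p)$ be the given splitting of the first term of its flag. Then $U(q)$ is the union of the cells $e(p)$ with $t(p)\subset q$. The group $\mathrm{Elem}(V,q)$ is $E_n(A)$, taken in any basis whose lines include $q$. The next theorem answers the Main Question of \cite[\S8]{NS}, of which the Compatible Homotopy Question is a special case.

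\begin{theorem}\label{homotopy}
For every ring $A$ and every $g\in\mathrm{Elem}(V,q)$, the inclusion $i:U(q)\to\ET(V)$ is homotopic to $g\circ i$.
\end{theorem}
\begin{proof}
Enlarging $q$ enlarges $U(q)$. So we may take $q$ to be the standard splitting of $A^n$, with $n\geq2$, and identify it with $[n]$. The $g$ with the required property form a subgroup. By symmetry it suffices to treat $g=e_{1n}(a)$.

Below, $t$ is a nonempty subset of $[n]$, $t^c$ is its complement, and $\Delta^t$ is the corresponding face of the simplex $\Delta$ with vertex set $[n]$. An ordered partition is \emph{$t$-adapted} if its blocks, in some order, are the singletons of $t$ and, when nonempty, $t^c$.

\smallskip\noindent\emph{Step 1.} We construct simplicial complexes $\sB_t$ with vertices in $G_n$, increasing with $t$, such that
\begin{enumerate}
\item[(A)] $\sB_t$ contains $1$ and $g$, and is $(|t|-1)$-connected;
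\item[(B)] each simplex of $\sB_t$ lies in a coset $hU_\pi$ with $\pi$ $t$-adapted.
\end{enumerate}
The vertex set is the upper unitriangular group $\Gamma_t$ on the indices $t\cup\{1,n\}$. If $t$ meets $\{1,n\}$, every finite nonempty set of vertices is to be a simplex. At most one of the indices then lies in $t^c$, so (B) holds.

Otherwise, let $\sB_t$ be the complex of Corollary~\ref{coset}, with $r=|t|$. For $J\subset t$, the stabiliser in $\Gamma_t$ of $W(J\cup\{n\})$ lies in $U_\pi$, where $\pi$ lists $J$ in increasing order, then the block $t^c$, then $t\setminus J$ in increasing order. So (A) and (B) hold again. It is immediate that $\sB_t\subset\sB_{t'}$ for $t\subset t'$.

\smallskip\noindent\emph{Step 2.} There is a map $\gamma:\Delta\times I\to|\sB_{[n]}|$ with
\[\gamma(\Delta\times0)=1,\qquad\gamma(\Delta\times1)=g,\qquad\gamma(\Delta^t\times I)\subset|\sB_t|.\]
Indeed, the boundary of $\Delta^t\times I$ is a sphere of dimension $|t|-1$, so (A) lets us extend by induction on $|t|$. Simplicial approximation preserves these conditions. We may thus assume that $\gamma$ is simplicial for a triangulation refining the product cell structure.

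For a simplex $\kappa$ of this triangulation, let $t(\kappa)$ be the least $t$ with $\kappa\subset\Delta^t\times I$. Then $\gamma(\kappa)$ is a simplex of $\sB_{t(\kappa)}$, which we regard as a finite set of matrices.

\smallskip\noindent\emph{Step 3.} Let $S_t$ be the set of splittings of $A^n$ consisting of $t$ and a splitting of $W(t^c)$. Put $D_t=\bigcup_{\alpha\in S_t}e(\alpha)$. Both $S_t$ and $D_t$ decrease as $t$ grows. Set
\[D=\bigcup_t\Delta^t\times D_t\ \subset\ \Delta\times\ET_n.\]
The order preserving map $p\mapsto t(p)$ gives $\tau:U(q)\to\Delta$ with $\tau(e(p))\subset\Delta^{t(p)}$. Moreover $e(p)\subset D_{t(p)}$, because $W(t^c)\to A^n/W(t)$ is an isomorphism. So $(\tau,i)$ maps $U(q)$ into $D$. It suffices to show that the projection $\mathrm{pr}:D\to\ET_n$ is homotopic to $g\circ\mathrm{pr}$.

The complex $D\times I$ has cells $\kappa\times e(p)$, where $e(p)\subset D_{t(\kappa)}$. For such a cell, with $t=t(\kappa)$, define
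\[C_t(p)=\bigcap_{\alpha\in S_t,\ \alpha\geq p}e(\alpha),\qquad \Phi(\kappa,p)=\bigcup_{h\in\gamma(\kappa)}h\,C_t(p).\]
These subcomplexes increase with $\kappa$ and with $p$.

We claim that $\Phi(\kappa,p)$ is contractible. If $\alpha\in S_t$ lies above $p$, then $p$ is given by an ordered partition of $\alpha$. Erasing the lines of $t$ gives an element $\bar p\in\sE(W(t^c))$. It does not depend on $\alpha$, since it is obtained by intersecting the flag of $p$ with $W(t^c)$ and keeping the induced splittings.

By (B), $\gamma(\kappa)\subset h_0U_\pi$ for a $t$-adapted $\pi$. Let $p_\pi\in\sE(A^n)$ be the coordinate flag of $\pi$ with $\bar p$ inserted in the block $t^c$. Then $U_\pi$ fixes $p_\pi$, and $p_\pi$ lies below every $\alpha$ as above. Hence $h_0p_\pi$ belongs to $hC_t(p)$ for every $h\in\gamma(\kappa)$. Every intersection of these finitely many complexes is thus a nonempty intersection of top cells, and is contractible by I. The nerve theorem proves the claim.

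Define a map to be $\mathrm{pr}$ on $D\times0$ and $g\circ\mathrm{pr}$ on $D\times1$. It sends each cell $\kappa\times e(p)$ of its domain into $\Phi(\kappa,p)$. By the claim, it extends cell by cell to $D\times I$ with the same property. This is the required homotopy.
\end{proof}

\section{The double complex}

Let $A$ again be commutative with many units. A family of lines in a free module of rank $n\geq1$ is \emph{generic} if any $k\leq n$ of its members form $k$ distinct lines of a splitting. The group $F_r(A)$ of \cite[\S10]{NS} is the sum, over $1\leq n\leq r$, of the $G_n$-coinvariants of the oriented chains on generic sets of $r+1$ lines in $A^n$. Its differential is $\partial'+\partial''$. Here $\partial'$ is the alternating sum of the operations omitting a line, and $\partial''$ that of the operations dividing by a line.

Let $\sC$ be the category of free modules of finite rank in which an arrow $V'\to V$ is an injection together with a splitting $q$ of a complement of its image. Put $\sW=B\sC$. This is Quillen's category $\langle S,X\rangle$ for the action of split modules on free modules. His fibration $S^{-1}S\to S^{-1}X\to\langle S,X\rangle$ and cofinality theorem \cite{Gr} give a homotopy fibration
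\begin{equation}\label{fib}
\Z\times BN_\infty^+\to\Z\times BG_\infty^+\to\sW.
\end{equation}
So $\pi_{m+1}\sW=L_m(A)$. Direct sum makes $\sW$ a connected H-space. Hence $H_*(\sW;\Q)$ is the free graded-commutative algebra on the spaces $L_m(A)\otimes\Q$, placed in degree $m+1$.

Scalars are automorphisms of the identity functor of $\sC$. The topological group $BT$ therefore acts on $\sW$, fixing the point $0$ given by the zero module.

\begin{theorem}\label{double}
For all $r$ there is an isomorphism
\[H_r(F_\bullet(A))\otimes\Q\cong H_r(\sW//BT,\ 0//BT;\ \Q).\]
Consequently there is a spectral sequence
\[E^2_{r,j}=H_r(F_\bullet(A))\otimes\wedge^j_{\Q}(A^\times\otimes\Q)\ \Longrightarrow\ \widetilde H_{r+j}(\sW;\Q).\]
\end{theorem}
\begin{proof}
Let $\sG$ have as objects the finite generic families $x=(V,(L_e)_{e\in E})$. When $V=0$ we allow any finite $E$, with all $L_e=0$. An arrow $y\to x$ consists of subsets $a\subset b\subset E$ and an isomorphism, allowing reindexing, of $y$ with
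\[\Bigl(V/\sum_{e\in a}L_e,\ (\bar L_e)_{e\in b\setminus a}\Bigr).\]
Let $\sG'$ and $\sG_0$ be the full subcategories given by $|E|\leq\operatorname{rank}V$ and by $V=0$. Each contains every object that maps into it, and their intersection is $0$.

The category $\sG/x$ is equivalent to the face poset of the cube $I^E$. Filter $B\sG$ by $|E|$. Each isomorphism class $x$ then attaches $I^E//\Aut(x)$ along $\partial I^E//\Aut(x)$. We get a spectral sequence with
\begin{equation}\label{cubes}
E^1_{p,j}=\bigoplus_{[x],\ |E|=p}H_j(\Aut(x);\det E),
\end{equation}
where $\det E$ is the sign module. On the row $j=0$, the differential is the cubical boundary. The same construction applies to the other categories with cubical slices that occur below.

\smallskip\noindent\emph{Step 1: $\sW$ has the homology of $B\sG'$.} Let $\sC'$ be the twisted arrow category of $\sC$. Its objects are the arrows of $\sC$, and a morphism from $f'$ to $f$ is a factorisation $f=vf'u$. The target functor $\sC'\to\sC$ is a homotopy equivalence \cite[\S1]{Qu}.

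Up to isomorphism, a factorisation of $(V'\to V,q)$ is a decomposition $q=q_1\sqcup q_2\sqcup q_3$ into the lines of $u$, $f'$ and $v$. Sending this object to $(V,q)$, and this factorisation to the face $a=q_3$, $b=q_2\cup q_3$, defines a functor $\sC'\to\sG'$. It is bijective on isomorphism classes and an equivalence on slices. On automorphism groups it is the inclusion
\[N_p\times G_{n-p}\ \subset\ (N_p\times G_{n-p})\ltimes M_{p,n-p}(A).\]
The normal subgroups $T^p\subset(T\ltimes A^{n-p})^p$ have the same homology, by II, and the same quotient $\Sigma_p\times G_{n-p}$. So the functor induces an isomorphism on the terms \eqref{cubes}.

\smallskip\noindent\emph{Step 2: $B\sG_0\to B\sG$ is a homology isomorphism.} Let $\sS$ be the opposite of the category of free modules of finite rank and surjections. It has an initial object. Forgetting the lines gives $\phi:\sG\to\sS$, and $B\sG$ is the homotopy colimit of the spaces $B(\phi/V)$. So it suffices to show that each inclusion $j:\sG_0\to\phi/V$ is a homology isomorphism.

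An object of $\phi/V$ is a generic family in a free quotient of $V$. Keeping only its index set gives a left inverse $\epsilon$ of $j$. Given finitely many objects, choose a splitting $M_1,\dots,M_n$ of $V$ whose images can be appended to each family without destroying genericity. This is done one line at a time: a generator of $M_i$ need only have a unit coordinate in each of finitely many nonzero free quotients of $V$, and $A$ has many units.

On the full subcategory of these objects, appending the $M_i$ is a functor $\Psi$ to $\phi/V$. Omitting the new lines gives a natural transformation from the inclusion to $\Psi$. Dividing by them gives one from $j\epsilon$ to $\Psi$. So $j\epsilon$ fixes every homology class, as required.

\smallskip\noindent\emph{Step 3.} The functors $\sC\leftarrow\sC'\to\sG'\to\sG$ commute with scalars. Write $H^{BT}_*$ for the rational homology of the Borel construction by $BT$. The first two steps give
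\[H_r^{BT}(\sW,0)\cong H_r^{BT}(B\sG'\cup B\sG_0,B\sG_0)\cong H_{r+1}^{BT}(B\sG,B\sG'\cup B\sG_0).\]

Let $\overline\sG$ be $\sG$ with its arrows taken modulo scalars. For $V\neq0$ we have $B\Aut(x)//BT\simeq B(\Aut(x)/T)$. Comparing filtrations, we see that the last group above is the rational homology of the corresponding pair in $B\overline\sG$.

The objects that contribute have $1\leq\operatorname{rank}V<|E|$. For these, an automorphism fixing every index is a scalar, so $\Aut(x)/T$ is finite. Rationally, \eqref{cubes} is therefore concentrated in the row $j=0$. The objects of rank one contribute zero, having odd automorphisms. What remains is $E^1_{r+1,0}=F_r(A)\otimes\Q$, with differential $\pm(\partial'-\partial'')$. Multiplying the rank $n$ summand by $(-1)^n$ changes this to $\pm(\partial'+\partial'')$. This proves the isomorphism.

The spectral sequence is the relative Serre spectral sequence of the principal fibration $BT\to\sW\to\sW//BT$.
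\end{proof}

Recall from \cite[\S10]{NS} that $L_2(A)\otimes\Q$ is the rational pre-Bloch group, and that $L_3(A)\otimes\Q=H_0(GL_4(A),H_3(\ET(A^4);\Q))$.

\begin{cor}
After tensoring with $\Q$, there is an exact sequence
\[L_4(A)\to H_5(F_\bullet(A))\to L_2(A)\otimes A^\times\to L_3(A)\to H_4(F_\bullet(A))\to0.\]
\end{cor}
\begin{proof}
Three generic lines in $A^2$ admit an odd automorphism, so $F_r(A)\otimes\Q=0$ for $r\leq2$. The spectral sequence shows that $\widetilde H_r(\sW;\Q)=0$ for $r\leq2$. Hence $H_r(\sW;\Q)=L_{r-1}(A)\otimes\Q$ for $3\leq r\leq5$. In total degree three we recover $H_3(F_\bullet(A))\otimes\Q\cong L_2(A)\otimes\Q$. The stated sequence is the one surrounding $d^2:E^2_{5,0}\to E^2_{3,1}$.
\end{proof}

\begin{remark}
The isomorphism in degree three does not persist. The map $L_2\otimes A^\times\to L_3$ comes from the action of $BT$. The fibration \eqref{fib} is equivariant, and on $\sH_*(A^\times)\otimes\Q=\wedge^*(A^\times\otimes\Q)$ the action is the exterior product. For $A=\Q$ the groups $K_2$, $K_3$ and $K_4$ are torsion, so rationally this map is the surjection $\wedge^2\otimes\wedge^1\to\wedge^3$. Thus $H_4(F_\bullet(\Q))\otimes\Q=0$, although $L_3(\Q)\otimes\Q$ has infinite dimension.
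\end{remark}

\end{document}
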